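\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amsthm,amssymb,natbib,geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Clustered List Coloring\\ with a Quarter of the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines asymptotically how long the lists must be if every graph of maximum degree $\Delta$ is to have a list coloring with monochromatic components of bounded size. The answer is $(1/4+o(1))\Delta$, improving the upper bound $\lceil(\Delta+2)/3\rceil$ of Hendrey and Wood. For large $\Delta$, lists of size $(1/4+\varepsilon)\Delta$ allow components with $O(\varepsilon^{-5})$ vertices. We prove this in two stronger forms. First, it holds for the monochromatic strong components of digraphs with maximum out-degree $\Delta$ and arbitrary in-degrees. Second, it holds for graphs in which $\Delta$ bounds only the number of neighbors of a vertex that share any given color with it. The proof runs one percolation process for each color and couples these processes so that almost every vertex succeeds in one of them.
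\end{abstract}

\newpage

\section{Introduction}

Consider a graph of maximum degree $\Delta$ in which every vertex has its own list of admissible colors. Each vertex must receive a color from its list. Adjacent vertices may share a color, but the connected monochromatic pieces, called clusters, must have size bounded independently of the size of the graph. The least list size for which this is always possible is the \emph{clustered choice number} of the graphs of maximum degree $\Delta$.

The lower bound comes from line graphs. In the line graph of a regular graph with no short cycles, every color class with small clusters is a forest of the original graph, so more than $\Delta/4$ colors are needed \citep{alonetal2003}. The upper bound is $\lceil(\Delta+2)/3\rceil$ \citep{hendreywood2019}. The constant $1/3$ is a natural barrier. With about $\Delta/3$ colors, local search gives color classes made of paths and cycles, which are cheap to cut. With fewer colors, it gives color classes of maximum degree three or more, which may be expanders. This leaves the following question: What is the right constant between $1/4$ and $1/3$?\footnote{The clustered choice number of this class is one of the undetermined entries in Table 2 of the survey by \citet{wood2018}.}

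This paper shows that the constant is $1/4$. For every $\varepsilon>0$ and all large $\Delta$, lists of size $(1/4+\varepsilon)\Delta$ admit a coloring whose clusters have $O(\varepsilon^{-5})$ vertices. In particular, the cluster size does not grow with $\Delta$.

The main result is more general in two respects. Its first part concerns digraphs, where the clusters are the monochromatic strong components and only the out-degrees are bounded. Its second part concerns graphs in which the degrees are bounded separately for each color. Either part answers the question above. The result is asymptotic, and we do not determine the exact value for a given $\Delta$.

The proof has two ingredients. The first is a random process for a single color, which produces small clusters and covers each vertex with probability nearly $4/\Delta$ or more. Summed over a list of size $(1/4+\varepsilon)\Delta$, these probabilities reach one. If the colors are run independently, however, a constant fraction of the vertices is missed. The second ingredient is a coupling of the processes of all colors. It leaves the distribution of each process unchanged, misses very few vertices, and retains enough independence to give exponential tail bounds.

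Section~\ref{sec:colorings} fixes the terminology and gives two examples. Section~\ref{sec:cascades} analyzes the process for a single color. Section~\ref{sec:main} states the main results and derives them from a lemma on partial colorings. Section~\ref{sec:coupling} constructs the coupling and proves that lemma. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} contain further comments and the conclusion. The appendix proves the inequality behind the tail bounds.

\subsection{Related literature}

\citet{alonetal2003} studied the case in which all lists are equal. They showed that $\lceil(\Delta+2)/3\rceil$ colors suffice and gave the line graph example. \citet{haxelletal2003} improved the upper bound to $\lceil(\Delta+1)/3\rceil$, and to $(1/3-c)\Delta$ for large $\Delta$ with a small constant $c>0$. For the size of a single color class, \citet{edwardsfarr2001} showed that a fraction arbitrarily close to $3/(\Delta+1)$ of the vertices can be kept, and \citet{haxelletal2008} showed that no fraction above $4/(\Delta+2)$ can be guaranteed when $\Delta$ is even. The bound of \citet{hendreywood2019} is the closest result for lists. For graphs of bounded maximum average degree, where the constant is $1/2$, see \citet{grzesiketal2026}.

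The second part of our main result parallels the theorem of \citet{reedsudakov2002}, by which lists of size $(1+o(1))\Delta$ suffice for a proper coloring under the same hypothesis. The plan of keeping one random set for each color, with marginals summing to one over each list, goes back to \citet{kahn2000}. His argument relies on properties of hard-core distributions on matchings, and our coupling takes the place of those properties.

The process for a single color is a form of frozen percolation \citep{aldous2000}, with freezing triggered by random seeds as in \citet{rath2009}. Its analysis uses the sprinkling technique of percolation theory. The tail bounds use inequalities of \citet{bonami1970}, \citet{beckner1975}, and \citet{finner1992}. Weighting the vertices of a digraph by a stationary distribution, in order to cope with large in-degrees, is familiar from majority colorings \citep{giraoetal2017,knoxsamal2018}.

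\section{Clustered colorings}\label{sec:colorings}

All graphs and digraphs are finite and have no loops or repeated arcs. Two opposite arcs are allowed, and we identify a graph with the digraph that has both orientations of every edge. Paths and cycles in a digraph are directed. The set of out-neighbors of $v$ is denoted by $N^+(v)$.

A list assignment $L$ gives each vertex $v$ a finite set $L(v)$ of colors. An $L$-coloring assigns to each $v$ a color in $L(v)$, and a partial $L$-coloring may leave some vertices uncolored.

\begin{definition}
A \emph{cluster} of a coloring is a strong component of the subdigraph induced by a color class. The coloring has \emph{clustering} $C$ if every cluster has at most $C$ vertices.
\end{definition}

For a graph, the clusters are the monochromatic connected components. Let $\mathrm{ch}(\Delta,C)$ be the least $k$ such that every graph of maximum degree at most $\Delta$ has an $L$-coloring with clustering $C$ whenever all lists have size at least $k$. Define $\mathrm{ch}^+(\Delta,C)$ in the same way for digraphs of maximum out-degree at most $\Delta$. The clustered choice numbers are
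\[
\mathrm{ch}(\Delta)=\min_C \mathrm{ch}(\Delta,C)
\quad\text{and}\quad
\mathrm{ch}^+(\Delta)=\min_C \mathrm{ch}^+(\Delta,C).
\]
Clearly, $\mathrm{ch}(\Delta,C)\le \mathrm{ch}^+(\Delta,C)$.

For a digraph $D$ with lists $L$ and a color $c$, let $D_c$ be the subdigraph induced by $V_c=\{v:c\in L(v)\}$. The \emph{color degree} of $(D,L)$ is the largest out-degree in any $D_c$. It never exceeds the maximum out-degree of $D$, and it can be much smaller.

The next two examples show the limits of what can be proved.

\begin{example}
The following construction is due to \citet{alonetal2003}. Let $\Delta\ge2$ and $r=\lfloor\Delta/2\rfloor+1$. Take an $r$-regular graph on $n$ vertices with no cycle of length at most $C$, which exists by \citet{erdossachs1963}. Its line graph has degree $2r-2\le\Delta$. In a coloring of the line graph with clustering $C$, each color class is a forest whose trees have at most $C$ edges. Such a forest has at most $nC/(C+1)$ edges. Since there are $rn/2$ edges in total,
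\begin{equation}
\mathrm{ch}(\Delta,C)\ge \frac{\Delta+1}{4}\left(1+\frac1C\right).\label{eq:lower}
\end{equation}
\end{example}

\begin{example}
In digraphs, one cannot also bound the monochromatic paths. Let $D^0$ be a single vertex. Obtain $D^{i+1}$ from $D^i$ by adding, for every set $S$ of at most $\Delta$ vertices of $D^i$, a new vertex with out-neighborhood $S$. Color $D^n$ with $\Delta$ colors, and let $h_i(c)$ be the largest number of vertices on a path of color $c$ in $D^i$. For each color present in $D^i$, put the first vertex of a longest path of that color into $S$. The new vertex attached to $S$ increases one of the numbers $h_i(c)$. Thus $D^n$ has a monochromatic path with at least $n/\Delta$ vertices.
\end{example}

\section{Cascades in a single color}\label{sec:cascades}

From now on, $1/\varepsilon$ is a fixed integer that is at least $4$, and $\Delta$ is an integer that is sufficiently large in terms of $\varepsilon$. We use the constants
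\[
K=\frac4\varepsilon,\quad m=\frac4{\varepsilon^2},\quad s=\frac{\varepsilon^4}{16},\quad
M=\frac{3840}{\varepsilon^5},\quad \zeta=e^{-2K},\quad \delta=\frac{\zeta}{64},
\]
and the probabilities $p_j=j\varepsilon/\Delta$ for $0\le j\le m$. Note that
\[
K\ge16,\quad p_m=K/\Delta,\quad msK=\varepsilon,\quad sM=60K.
\]

Let $H$ be a digraph of maximum out-degree at most $\Delta$. The following process tests each vertex of $H$ exactly once. A test has outcome $0$, $1$, or $2$. The vertex is \emph{active} if its outcome is $1$ or $2$, and \emph{eligible} if its outcome is $2$.

\begin{definition}\label{def:cascade}
The \emph{cascade process} on $H$ has $m$ phases, each consisting of $M+1$ rounds. At the start of phase $j<m$, every vertex independently becomes a \emph{seed} of that phase with probability $s$. In phase $m$, all vertices are seeds.

In the first round of a phase, its untested seeds are tested. In each later round, an untested vertex is tested if one of its out-neighbors became active in the preceding round. Independently of everything before it and of the other tests in its round, a test in phase $j$ has outcome $2$ with probability $p_{j-1}$, outcome $1$ with probability $p_j-p_{j-1}$, and outcome $0$ otherwise.
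\end{definition}

The eligible vertices are meant to form a color class, after a few of them are discarded.

\begin{definition}\label{def:faulty}
An eligible vertex $v$ tested in phase $j$ is \emph{faulty} if at least one of the following holds.
\begin{enumerate}[(a)]
\item Some active out-neighbor of $v$ was tested before phase $j$.
\item At least $M$ vertices, counting $v$, can be reached from $v$ along paths of eligible vertices tested in phase $j$.
\end{enumerate}
\end{definition}

The reason for the constant $4$ is as follows. A vertex is unlikely to be eligible if it is tested in an early phase. Unless it is a seed, this requires an out-neighbor to become active in that phase, which is also unlikely. Each out-neighbor has only one chance to do so. The resulting estimate holds no matter when the out-neighbors are tested, so it needs no information about the structure of $H$.

\begin{lemma}\label{lem:cascade}
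The cascade process has the following properties.
\begin{enumerate}[\em (i)]
\item In the subdigraph induced by the eligible vertices that are not faulty, every strong component has fewer than $M$ vertices, and every path has fewer than $mM$ vertices.
\item Each vertex is eligible with probability at least $1/((1/4+\varepsilon)\Delta)$.
\item Each vertex has no active out-neighbor with probability at least $\zeta$.
\item If $X$ is the number of faulty vertices in a set $N$ with $|N|\le\Delta$, then $E[e^{2X}]\le 1+\delta|N|/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J(v)$ be the phase in which $v$ is tested. We generate the outcomes from independent variables $U_v$, uniform on $(0,1)$, where $U_v$ is consulted only when $v$ is tested. The vertex $v$ is active if $U_v\le p_{J(v)}$ and eligible if $U_v\le p_{J(v)-1}$.

For (i), condition (a) shows that $J$ does not decrease along any arc of the subdigraph. Hence a strong component lies in a single phase, and a path splits into at most $m$ segments, each in a single phase. By condition (b), each such component or segment has fewer than $M$ vertices.

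For (ii), fix $v$ with out-degree $d\le\Delta$. Reveal the outcomes within each round one at a time in a fixed order. Let $\mathcal F_i$ be the history just before the outcome of the $i$th tested out-neighbor of $v$ is revealed. Let $q_i$ be its conditional probability of being active, so that $q_i=p_j$ if it is tested in phase $j$. Let $Y_i=q_h$ for the least $h\ge i$ such that the $h$th out-neighbor is active, and let $Y_i=p_m$ if there is no such $h$. In particular, $Y_{d+1}=p_m$. Define\footnote{The substitution $g=1-x^2$ turns this recursion into $x\mapsto(1+x^2)/2$, which is known from optimal stopping \citep{moser1956}.}
\[
g_0=p_m,\qquad g_{h+1}=g_h-g_h^2/4.
\]
Since $q^2+(1-q)g\ge g-g^2/4$ for every $q$, backward induction on $i$ gives
\[
E[Y_i\mid\mathcal F_i]\ge q_i^2+(1-q_i)g_{d-i}\ge g_{d-i+1}.
\]
Thus $E[Y_1]\ge g_d$. Moreover, $1/g_{h+1}=1/g_h+1/(4-g_h)$ and $0<g_h\le K/\Delta$, so for large $\Delta$,
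\[
\frac1{g_d}\le\frac\Delta K+\frac{\Delta}{4-K/\Delta}\le\left(\frac14+\frac\varepsilon2\right)\Delta.
\]
If $v$ is not a seed of any phase before $m$, then $p_{J(v)}\ge Y_1$. The contrary event has probability at most $ms$, and $Y_1\le p_m$. Therefore $E[p_{J(v)}]\ge g_d-\varepsilon/\Delta$. The probability that $v$ is eligible equals $E[p_{J(v)}]-\varepsilon/\Delta$, and $\Delta$ times this quantity is at least
\[
\frac1{1/4+\varepsilon/2}-2\varepsilon\ge\frac1{1/4+\varepsilon}.
\]
The last inequality holds because $(1/4+\varepsilon/2)(1/4+\varepsilon)\le3/16$.

For (iii), an active vertex $u$ has $U_u\le p_m$. The probability in question is therefore at least $(1-K/\Delta)^\Delta\ge\zeta$.

For (iv), we first show that every vertex $v$ satisfies
\begin{equation}
\Pr(v\text{ is faulty})\le m e^{-60K}p_m.\label{eq:faulty}
\end{equation}
For $i<m$, let $O_i$ be the set of vertices $u$ that are untested at the start of phase $i$ and have $U_u\le p_i$. Let $B_i$ consist of $v$ and the endpoints of all paths that start at $v$, have at most $M$ arcs, and have all their vertices other than $v$ in $O_i$. Let $E_i$ be the event that $|B_i|\ge M$ and $v$ is still untested at the end of phase $i$.

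On $E_i$, the set $B_i$ contains no seed of phase $i$. Indeed, suppose that $v=u_0,u_1,\ldots,u_r$ is such a path, with $0\le r\le M$, and that $u_r$ is a seed. A vertex of $O_i$ is active if it is tested in phase $i$. By induction on $h$, the vertex $u_{r-h}$ is then tested no later than round $h+1$ of that phase. For $h=r$, this contradicts $E_i$.

Condition on a history before phase $i$ in which $v$ is untested. The set $B_i$ is then independent of $U_v$ and of the seeds of phase $i$. Hence
\begin{equation}
\Pr(E_i\text{ and }U_v\le p_m)\le(1-s)^Mp_m\le e^{-60K}p_m.\label{eq:Ei}
\end{equation}

Now let $v$ be faulty and tested in phase $j$. In case (a), an active out-neighbor $u_1$ was tested in some phase $i<j$. This happened in the last round, since $v$ was not tested in phase $i$. Tracing back the causes of the tests gives a path $u_1,\ldots,u_{M+1}$ in $O_i$, so $E_i$ occurs. In case (b), we have $j\ge2$ because $p_0=0$, and all eligible vertices of phase $j$ belong to $O_{j-1}$. If at least $M$ of them can be reached from $v$, then at least $M$ can be reached within $M-1$ arcs. Thus $E_{j-1}$ occurs. In both cases $U_v\le p_m$, and summing \eqref{eq:Ei} over $i$ gives \eqref{eq:faulty}.

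For $v\in N$, let $Z_v$ be the number of $u\in N\setminus\{v\}$ with $U_u\le p_m$. This variable is independent of $U_v$, and $E[e^{4Z_v}]\le e^{(e^4-1)K}\le e^{54K}$. If $v$ is faulty, then $U_v\le p_m$ and $X\le1+Z_v$. By the Cauchy--Schwarz inequality and \eqref{eq:faulty},
\[
E\bigl[\mathbf 1_{\{v\text{ is faulty}\}}e^{2X}\bigr]
\le e^2\bigl(me^{-60K}p_m\bigr)^{1/2}\bigl(p_me^{54K}\bigr)^{1/2}
=\frac{e^2K^2e^{-3K}}{2\Delta}\le\frac\delta\Delta,
\]
where we used $\sqrt m=K/2$ and $32e^2K^2\le e^K$ for $K\ge16$. Since $e^{2X}\le1+Xe^{2X}$, summing over $v\in N$ proves (iv).
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Bounds}

The main result says that lists slightly longer than $\Delta/4$ suffice, whether $\Delta$ bounds the out-degrees of a digraph or the color degree of a graph.

\begin{proposition}\label{prop:main}
Suppose that $1/\varepsilon$ is an integer that is at least $4$, and let $M=3840\,\varepsilon^{-5}$. There exists $\Delta_0$ such that the following statements hold for every integer $\Delta\ge\Delta_0$.
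\begin{enumerate}[\em (1)]
\item Let $D$ be a digraph of maximum out-degree at most $\Delta$, and let all lists of $L$ have size at least $(1/4+\varepsilon)\Delta$. Then $D$ has an $L$-coloring with clustering $M$.
\item Let $G$ be a graph, let $(G,L)$ have color degree at most $\Delta$, and let all lists of $L$ have size at least $(1/4+\varepsilon)\Delta$. Then $G$ has an $L$-coloring with clustering $M$.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (1) places no restriction on the in-degrees, and Part (2) places no restriction on the degrees of $G$ other than through the lists.
\end{remark}

\begin{remark}
The hypotheses only bound degrees from above. Hence the conclusions hold for every $\Delta$ if the lists have size at least $(1/4+\varepsilon)\Delta+\Delta_0$.
\end{remark}

Together with Example 1, the proposition determines both clustered choice numbers asymptotically.

\begin{corollary}\label{cor:main}
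As $\Delta\to\infty$,
\[
\mathrm{ch}(\Delta)=\left(\frac14+o(1)\right)\Delta
\quad\text{and}\quad
\mathrm{ch}^+(\Delta)=\left(\frac14+o(1)\right)\Delta.
\]
\end{corollary}

\setcounter{example}{0}

\begin{example}[continued]
The line graphs are undirected, and their lists are all equal. Corollary~\ref{cor:main} shows that they remain asymptotically extremal when arbitrary lists and arbitrary in-degrees are allowed.
\end{example}

\begin{example}[continued]
The digraph $D^n$ is acyclic, so all its clusters are single vertices, although it forces long monochromatic paths. Its in-degrees are enormous. The proof below shows that, for large $\Delta$, monochromatic paths can be kept short when the in-degrees are bounded by a fixed power of $\Delta$.
\end{example}

\subsection{Proof of the bounds}

We first outline the argument. The cascade processes color almost all vertices and leave each vertex a constant fraction of its list that none of its out-neighbors uses. The uncolored vertices are so sparse that they can be properly colored from these unused colors. The first step uses the local lemma, which requires degrees bounded by a power of $\Delta$. For Part (1), we obtain such a bound by deleting the arcs along which a stationary distribution rises steeply. Because the remaining monochromatic paths are short, a deleted arc cannot lie on a monochromatic cycle.

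Write $\ell=\lceil(1/4+\varepsilon)\Delta\rceil$, so that $\Delta/4\le\ell\le\Delta$. The first step is the following lemma, proved in Section~\ref{sec:coupling}. It is important that the bounds in its conclusion do not depend on $A$.

\begin{lemma}\label{lem:partial}
Let $A\ge1$, and let $\Delta$ be sufficiently large in terms of $\varepsilon$ and $A$. Suppose that $D$ has in-degrees and out-degrees at most $\Delta^A$, all lists of $L$ have size $\ell$, and $(D,L)$ has color degree at most $\Delta$. For each vertex $v$, let $\mathcal N(v)$ be a family of at most $\Delta$ subsets of $N^+(v)$, each of size at most $\Delta$. Then there is a partial $L$-coloring with the following properties.
\begin{enumerate}[\em (i)]
\item Every cluster has fewer than $M$ vertices, and every monochromatic path has fewer than $mM$ vertices.
\item For every $v$, at least $\zeta\Delta/8$ colors of $L(v)$ appear on no out-neighbor of $v$.
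\item For every $v$, each set in $\mathcal N(v)$ contains at most $\zeta\Delta/32$ uncolored vertices.
\end{enumerate}
\end{lemma}

We call the colors in (ii) \emph{free} at $v$. For Part (2), we also use the following theorem of \citet{haxell2001}.

\begin{lemma}\label{lem:haxell}
Let $k$ be a positive integer. A graph with lists of size at least $2k$ and color degree at most $k$ has a proper coloring from its lists.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
In both parts, we may shorten the lists to size exactly $\ell$.

For Part (1), the strong components of $D$ can be colored separately. Thus we assume that $D$ is strongly connected and has at least two vertices. The simple random walk on $D$ has a strictly positive stationary distribution $\pi$, which satisfies
\begin{equation}
\pi(u)=\sum_{v:\,u\in N^+(v)}\frac{\pi(v)}{|N^+(v)|}\ge\frac1\Delta\sum_{v:\,u\in N^+(v)}\pi(v).\label{eq:stationary}
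\end{equation}
In particular, $\pi(u)/\pi(v)\ge1/\Delta$ for every arc from $v$ to $u$. Put $P=mM$, and call this arc \emph{steep} if $\pi(u)/\pi(v)>\Delta^P$. Let $D'$ be obtained by deleting the steep arcs. Each arc of $D'$ entering $u$ contributes at least $\pi(u)\Delta^{-P-1}$ to the right-hand side of \eqref{eq:stationary}. Hence the in-degrees of $D'$ are at most $\Delta^{P+1}$.

Apply Lemma~\ref{lem:partial} to $D'$ with $A=P+1$, where the only member of $\mathcal N(v)$ is the out-neighborhood of $v$ in $D'$. The uncolored vertices induce a subdigraph of $D'$ with out-degrees at most $\zeta\Delta/32$. Every nonempty subgraph of its underlying graph therefore has a vertex of degree at most $\zeta\Delta/16$. This is less than the number of free colors, so we can greedily give the uncolored vertices free colors in such a way that adjacent ones differ.

A vertex colored in this last step has no out-neighbor of its own color in $D'$. It forms a cluster by itself, and it can occur only at the end of a monochromatic path. Thus the coloring of $D'$ has clustering $M$, and its monochromatic paths have at most $P-1$ arcs.

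Suppose that a monochromatic cycle of $D$ contains $k\ge1$ steep arcs. Deleting them leaves $k$ monochromatic paths of $D'$, some of which may be single vertices. The product of the ratios $\pi(u)/\pi(v)$ around the cycle then exceeds $\Delta^{Pk}\Delta^{-(P-1)k}\ge1$, whereas it must equal one. So no steep arc lies on a monochromatic cycle. Every arc inside a cluster lies on such a cycle, and hence $D$ and $D'$ have the same clusters.

For Part (2), delete every edge whose ends have disjoint lists, since it cannot be monochromatic. The degrees are now at most $\ell\Delta\le\Delta^2$. Apply Lemma~\ref{lem:partial} with $A=2$ and $\mathcal N(v)=\{N^+(v)\cap V_c:c\in L(v)\}$. With their free colors as lists, the uncolored vertices induce a graph with color degree at most $\zeta\Delta/32$ and lists of size at least $\zeta\Delta/8$. For large $\Delta$, Lemma~\ref{lem:haxell} colors this graph properly. Each of these vertices then has no neighbor of its own color, so the clustering remains at most $M$.
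\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:lower} and Part (1) of Proposition~\ref{prop:main},
\[
\frac\Delta4\le\mathrm{ch}(\Delta)\le\mathrm{ch}^+(\Delta)\le\left\lceil\left(\frac14+\varepsilon\right)\Delta\right\rceil
\]
for all large $\Delta$, and $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\section{One color vs.\ many colors}\label{sec:coupling}

Throughout this section, $D$ and $L$ are as in Lemma~\ref{lem:partial}. We want to run the cascade process on every $D_c$ so that almost every vertex is eligible in some color. With equal lists, one could divide the colors into a bounded number of small groups and treat the groups in turn, removing the colored vertices each time. With arbitrary lists, any such division may put some list entirely inside one group. Instead, we run all colors at the same time and let each vertex correlate its own tests.

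\subsection{A coupling of the cascades}\label{sec:construction}

Number the rounds of the cascade process consecutively by $t=1,\ldots,T$, where $T=m(M+1)$. For a round $t$ in phase $j$, write $a_t=p_{j-1}$ for the probability of outcome $2$. The probability of outcome $1$ is $b=\varepsilon/\Delta$ in every round. Put $\kappa=\delta/(3T)$, and define
\begin{gather*}
\mu_t(v)=a_t\sum_{c\in L(v)}\Pr(\text{the cascade process on $D_c$ tests $v$ in round $t$}),\\
w_t(v)=\mu_t(v)+\kappa,\qquad W(v)=\sum_{t=1}^Tw_t(v).
\end{gather*}
These numbers are deterministic. The sum $\sum_t\mu_t(v)$ is the expected number of colors in which $v$ is eligible. It is at least one by Lemma~\ref{lem:cascade}(ii), and it is at most $\ell p_m\le K$. Therefore
\begin{equation}
1\le W(v)\le K+1.\label{eq:W}
\end{equation}

Each vertex $v$ draws a round $\tau_v$ with $\Pr(\tau_v=t)=w_t(v)/W(v)$, and a number $\xi_v$ uniform on $[0,1)$. All these draws are independent. The vertex will concentrate its chance of success in round $\tau_v$.

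We now run one process on each $D_c$. Seeds are drawn independently for all vertices, phases, and colors, and the vertices to be tested in each color are determined as in Definition~\ref{def:cascade}. Let $L_t(v)$ be the set of colors in which $v$ is tested in round $t$. The outcomes of these tests are produced in two steps, using fresh randomness belonging to $v$.
\begin{enumerate}[(1)]
\item Let $x=a_t/w_t(v)$ if $\tau_v=t$, and let $x=0$ otherwise. The vertex \emph{selects} each color of $L_t(v)$ with probability $x$, as follows. If $x|L_t(v)|\le1$, these colors are assigned consecutive half-open intervals of length $x$ starting at $0$, and $v$ selects the color whose interval contains $\xi_v$, if any. Otherwise, it selects the colors independently.
\item A selected color gets outcome $2$. The other colors of $L_t(v)$ get independent outcomes, equal to $2$ and $1$ with respective probabilities
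\[
y=\frac{a_t(W(v)-1)}{W(v)-a_t}\quad\text{and}\quad z=\frac{b\,W(v)}{W(v)-a_t},
\]
and equal to $0$ otherwise.
\end{enumerate}
For large $\Delta$, these are valid probabilities, because \eqref{eq:W} gives $y,z\ge0$ and
\begin{equation}
x\le\frac K{\kappa\Delta},\qquad y+z\le\frac{2K}\Delta.\label{eq:small}
\end{equation}

The \emph{record} of a color consists of its seeds and the outcomes of its tests. The next lemma says that each record has the original distribution and that different records are almost independent. It is proved in Appendix~\ref{app:decoupling}.

\begin{lemma}\label{lem:decoupling}
Let $\theta=\kappa^2/(6K^2)$. For large $\Delta$, the following statements hold.
\begin{enumerate}[\em (i)]
\item The record of each color $c$ is distributed as that of the cascade process on $D_c$.
\item If $F_c$ is a positive function of the record of $c$ for each color $c$, then
\begin{equation}
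E\Bigl[\prod_cF_c^{\theta}\Bigr]\le\prod_c\bigl(E[F_c^2]\bigr)^{\theta/2}.\label{eq:decoupling}
\end{equation}
\end{enumerate}
\end{lemma}

The exponent $\theta$ does not depend on $\Delta$, so \eqref{eq:decoupling} gives exponential tail bounds. Suppose that $Y_c\in\{0,1\}$ is a function of the record of $c$ for each $c\in L(v)$, and let $S=\sum_{c\in L(v)}(Y_c-E[Y_c])$. Take $F_c=\exp(\lambda(Y_c-E[Y_c]))$ for these colors and $F_c=1$ for the others. Hoeffding's lemma gives $E[F_c^2]\le e^{\lambda^2/2}$, so $E[e^{\theta\lambda S}]\le e^{\theta\lambda^2\Delta/4}$. Markov's inequality with $\lambda=\pm2h$ yields
\begin{equation}
\Pr(|S|>h\Delta)\le2e^{-\theta h^2\Delta}\quad\text{for every }h>0.\label{eq:tail}
\end{equation}

\subsection{Proof of Lemma \ref{lem:partial}}

Run the coupled processes. Call a vertex $u$ \emph{unlucky} if $\xi_u\ge1-2\kappa/w_{\tau_u}(u)$. Different vertices are unlucky independently, each with probability at most
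\begin{equation}
\sum_{t=1}^T\frac{w_t(u)}{W(u)}\cdot\frac{2\kappa}{w_t(u)}\le2\kappa T=\frac{2\delta}3.\label{eq:unlucky}
\end{equation}
We say that a vertex $v$ \emph{fails} if at least one of the following events occurs.
\begin{enumerate}[(a)]
\item For some round $t$, we have $\bigl|a_t|L_t(v)|-\mu_t(v)\bigr|>\kappa$.
\item There are fewer than $\zeta\Delta/8$ colors $c\in L(v)$ in which $v$ has no active out-neighbor.
\item Some $N\in\mathcal N(v)$ contains more than $\delta\Delta$ vertices that are faulty in at least one color.
\item Some $N\in\mathcal N(v)$ contains more than $\delta\Delta$ unlucky vertices.
\end{enumerate}

We first bound the probabilities of these events. By Lemma~\ref{lem:decoupling}(i), the expectation of $a_t|L_t(v)|$ is $\mu_t(v)$. Since $a_t\le K/\Delta$, inequality \eqref{eq:tail} with $h=\kappa/K$ bounds the probability of (a) by $2Te^{-\theta\kappa^2\Delta/K^2}$.

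The expected number of colors counted in (b) is at least $\zeta\ell\ge\zeta\Delta/4$ by Lemma~\ref{lem:cascade}(iii). Hence (b) has probability at most $2e^{-\theta\zeta^2\Delta/64}$.

For (c), fix $N$, and let $X_c$ be the number of vertices of $N\cap V_c$ that are faulty in color $c$. By Lemma~\ref{lem:cascade}(iv),
\[
\prod_cE[e^{2X_c}]\le\exp\Bigl(\frac\delta\Delta\sum_c|N\cap V_c|\Bigr)=\exp\Bigl(\frac{\delta|N|\ell}\Delta\Bigr)\le e^{\delta\Delta}.
\]
Applying \eqref{eq:decoupling} with $F_c=e^{X_c}$ and then Markov's inequality, we obtain
\[
\Pr\Bigl(\sum_cX_c>\delta\Delta\Bigr)\le e^{-\theta\delta\Delta/2}.
\]
Thus (c) has probability at most $\Delta e^{-\theta\delta\Delta/2}$.

Finally, \eqref{eq:unlucky} and Hoeffding's inequality bound the probability of (d) by $\Delta e^{-2\delta^2\Delta/9}$. Altogether, each vertex fails with probability at most $e^{-\eta\Delta}$ for large $\Delta$, where $\eta>0$ depends only on $\varepsilon$.

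Next we use the local lemma \citep{erdoslovasz1975}. It states that if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d\ge1$ of the others, and if $4pd\le1$, then with positive probability none of them occurs.

All the randomness of the coupled processes can be drawn in advance as independent variables attached to the vertices. By induction on $t$, the tests and outcomes of a vertex up to round $t$, in all colors, depend only on the variables within distance $t$ of it. Whether a vertex is faulty depends only on the tests and outcomes within distance $M$. Hence the failure of $v$ depends only on the variables within distance $R=T+M+1$ of $v$ in the underlying graph. This graph has maximum degree at most $2\Delta^A$, so we may take $d=(2\Delta^A+1)^{2R}$. As $d$ is polynomial in $\Delta$, we have $4de^{-\eta\Delta}\le1$ for large $\Delta$. We can therefore fix a realization in which no vertex fails.

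Let $u$ be a vertex that is not unlucky, and put $t=\tau_u$. Since (a) does not occur at $u$,
\[
1-\frac{2\kappa}{w_t(u)}\le\frac{a_t|L_t(u)|}{w_t(u)}\le1.
\]
By the upper bound, $u$ uses the interval rule in round $t$. By the lower bound, one of the intervals contains $\xi_u$. Thus $u$ selects exactly one color, and it is eligible in that color. Give $u$ this color unless it is faulty there, and leave all other vertices uncolored.

Every color class consists of vertices that are eligible and not faulty in that color, so (i) follows from Lemma~\ref{lem:cascade}(i). A colored vertex is active in its color, so (ii) follows from the absence of (b). An uncolored vertex is unlucky or faulty in some color. By the absence of (c) and (d), each set in $\mathcal N(v)$ contains at most $2\delta\Delta=\zeta\Delta/32$ such vertices, which is (iii). \qed

\section{Discussion}\label{sec:discussion}

We comment on the size of the clusters and on the scope of the coupling.

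\subsection*{Clusters of a given size}

For every sufficiently large fixed $C$, inequality \eqref{eq:lower} and Proposition~\ref{prop:main} give
\[
\frac14+\frac1{4C}\le\liminf_{\Delta\to\infty}\frac{\mathrm{ch}(\Delta,C)}\Delta\le\limsup_{\Delta\to\infty}\frac{\mathrm{ch}^+(\Delta,C)}\Delta\le\frac14+O(C^{-1/5}).
\]
Hence the excess over $1/4$ decays polynomially in the cluster size. We have not tried to optimize the exponent $1/5$, and we do not know its true value.

\subsection*{Other processes for a single color}

Lemma~\ref{lem:decoupling} uses little about cascades. It needs that each vertex is tested once in each color, within a bounded number of rounds, and that a test has a nonzero outcome with probability $O(1/\Delta)$. It also needs that the probabilities of eligibility sum to at least one over each list. The rule that decides when a vertex is tested may depend arbitrarily on the earlier record of the same color.

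On the other hand, the construction requires the lists to be known in advance, and it requires each color to have its own digraph. It therefore does not cover online list coloring or correspondence coloring.

\section{Conclusion}\label{sec:conclusion}

Line graphs show that bounded clusters require more than $\Delta/4$ colors, while local search leads to lists of size about $\Delta/3$. We have shown that the first bound is asymptotically correct for arbitrary lists. It remains correct when $\Delta$ bounds only the out-degrees of a digraph or only the color degree of a graph.

The constant $4$ comes from the inequality $q^2+(1-q)g\ge g-g^2/4$, which limits the harm that one neighbor can do to a vertex at any stage of the cascade process. The coupling converts this guarantee for a single color into a list coloring with no further asymptotic loss. The exact values of $\mathrm{ch}(\Delta)$ and $\mathrm{ch}^+(\Delta)$ remain open, as does the question of whether they exceed $\Delta/4$ by only a bounded amount.

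\bigskip
\appendix
\begin{center}
\Large{{\bf Appendix}}
\end{center}

\section{Proof of Lemma \ref{lem:decoupling}}\label{app:decoupling}

We use three known inequalities on finite probability spaces, writing $\|f\|_q=(E[|f|^q])^{1/q}$.
\begin{itemize}
\item \citet{finner1992}: If $G_1,\ldots,G_n$ are nonnegative functions of independent random variables, and each variable is an argument of at most $k$ of the functions, then $E[\prod_iG_i]\le\prod_i\|G_i\|_k$.
\item \citet{bonami1970}: For real $\alpha,\beta$ and $q\ge2$,
\[
\tfrac12|\alpha+\beta|^q+\tfrac12|\alpha-\beta|^q\le\bigl(\alpha^2+(q-1)\beta^2\bigr)^{q/2}.
\]
\item \citet{bonami1970} and \citet{beckner1975}: For $q\ge2$, a tensor product of linear operators, each of norm at most one from $L^2$ to $L^q$, has norm at most one from $L^2$ to $L^q$ of the product spaces.
\end{itemize}

Write $\tau=(\tau_v)_v$. Let $Q_{v,t}(\cdot\mid\tau_v)$ be the distribution on $\{0,1,2\}$ that gives probability $x+(1-x)y$ to $2$ and $(1-x)z$ to $1$, with $x,y,z$ as in Section~\ref{sec:construction}. Given $\tau$ and everything that happened before the tests of round $t$, distinct vertices produce their outcomes independently. Moreover, the outcome of $v$ in each color of $L_t(v)$ has distribution $Q_{v,t}(\cdot\mid\tau_v)$, whichever selection rule is used. Consequently, given $\tau$, the transition probabilities of the record of one color do not depend on the records of the other colors.

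We begin with Part (i). Fix a color $c$. For each $v\in V_c$, draw a table $X_v\in\{0,1,2\}^T$ whose entries, given $\tau_v$, are independent with distributions $Q_{v,t}(\cdot\mid\tau_v)$. Do this so that the pairs $(\tau_v,X_v)$ are independent. Run the rules of Definition~\ref{def:cascade} on $D_c$ with independent seeds, using $X_v(t)$ as the outcome when $v$ is tested in round $t$. By the preceding paragraph, this \emph{table process} has the same conditional distribution given $\tau$ as the record of $c$.

The average of $x$ over $\tau_v$ is $a_t/W(v)$. Hence
\begin{align*}
\Pr(X_v(t)=2)&=\frac{a_t}{W(v)}+\Bigl(1-\frac{a_t}{W(v)}\Bigr)y=a_t,\\
\Pr(X_v(t)=1)&=\Bigl(1-\frac{a_t}{W(v)}\Bigr)z=b.
\end{align*}
The tables are independent, and each is consulted only once. Without conditioning on $\tau$, the table process is therefore the cascade process. This proves (i).

For Part (ii), put $G_c=E[F_c\mid\tau]$ and $q=\theta\Delta$. We may assume that $q\ge2$. We will show that
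\begin{equation}
E\Bigl[\prod_cF_c^{1/2}\Bigm|\tau\Bigr]\le\prod_cG_c^{1/2}\label{eq:first}
\end{equation}
and that
\begin{equation}
\|G_c\|_q\le\|F_c\|_2\quad\text{for every color }c.\label{eq:second}
\end{equation}
These two inequalities suffice. Since $2\theta\le1$, Jensen's inequality and \eqref{eq:first} give $E[\prod_cF_c^\theta\mid\tau]\le\prod_cG_c^\theta$. The variable $\tau_v$ is an argument of $G_c$ only if $c\in L(v)$, and $|L(v)|\le\Delta$. Thus Finner's inequality and \eqref{eq:second} yield
\[
E\Bigl[\prod_cF_c^\theta\Bigr]\le\prod_c\|G_c^\theta\|_\Delta=\prod_c\|G_c\|_q^\theta\le\prod_c\|F_c\|_2^\theta,
\]
which is \eqref{eq:decoupling}.

Next, we prove \eqref{eq:first}. Fix $\tau$, and reveal the records round by round. At the start of a phase, reveal the seed indicators one at a time. Within a round, go through the vertices in a fixed order, and reveal all the outcomes of one vertex together. Let $Z_c$ be the conditional expectation of $F_c$ given $\tau$ and what has been revealed. It is positive, and it depends only on $\tau$ and the revealed part of the record of $c$. It is enough to show that $\prod_cZ_c^{1/2}$ is a supermartingale.

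Revealing a seed indicator changes only one factor, so Jensen's inequality applies. Consider the moment at which the outcomes $(\omega_c)_{c\in L_t(v)}$ of a vertex $v$ are revealed, and condition on the past. For $c\in L_t(v)$, the variable $Z_c$ is multiplied by a positive factor $f_c(\omega_c)$ of mean one. The other variables $Z_c$ do not change. We must show that
\begin{equation}
E\Bigl[\prod_{c\in L_t(v)}f_c(\omega_c)^{1/2}\Bigr]\le1.\label{eq:onestep}
\end{equation}
If $x=0$ or the colors are selected independently, then the outcomes are independent, and \eqref{eq:onestep} follows from Jensen's inequality.

Otherwise, let $I_c$ indicate that $c$ is selected. Each $I_c$ has mean $x$, and at most one of them equals one. Given these indicators, the outcomes are independent, and the distribution of $\omega_c$ depends only on $I_c$. Put $h_c(i)=E[f_c(\omega_c)\mid I_c=i]$. By Jensen's inequality, the left-hand side of \eqref{eq:onestep} is at most $E[\prod_ch_c(I_c)^{1/2}]$. Let
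\[
r_c=x\left(\frac{h_c(1)}{h_c(0)}-1\right)>-1,
\]
and note that $h_c(0)(1+r_c)=E[h_c(I_c)]=1$. Split $L_t(v)$ into the colors with $r_c\ge0$ and those with $r_c<0$. For either of these two sets $S$, we have $1+\sum_{c\in S}r_c\le\prod_{c\in S}(1+r_c)$, and therefore
\[
E\Bigl[\prod_{c\in S}h_c(I_c)\Bigr]=\Bigl(1+\sum_{c\in S}r_c\Bigr)\prod_{c\in S}h_c(0)\le1.
\]
The Cauchy--Schwarz inequality, applied to the products over the two sets, gives \eqref{eq:onestep}. This proves \eqref{eq:first}.

Finally, we prove \eqref{eq:second}, working with the table process of color $c$. Let $\Phi$ be the conditional expectation of $F_c$ given all the tables, so that $\|\Phi\|_2\le\|F_c\|_2$. For a function $f$ of $X_v$, define
\[
(R_vf)(t)=E[f(X_v)\mid\tau_v=t].
\]
Then $G_c$ is the image of $\Phi$ under the tensor product of the operators $R_v$, $v\in V_c$. It remains to show that $\|R_vf\|_q\le\|f\|_2$ for each $v$ and $f$.

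Let $\gamma=3K/(\kappa\Delta)$, which is at most $1/2$ for large $\Delta$. By \eqref{eq:small} and $\kappa T\le1$, the table $X_v$ has a nonzero entry with conditional probability at most $K/(\kappa\Delta)+2TK/\Delta\le\gamma$, given any value of $\tau_v$. By \eqref{eq:W}, every value of $\tau_v$ has probability at least $\kappa/(K+1)$. Treating the zero table separately, we obtain
\[
\chi_t^2:=\sum_{\omega}\frac{\Pr(X_v=\omega\mid\tau_v=t)^2}{\Pr(X_v=\omega)}-1
\le\frac1{1-\gamma}-1+\frac{(K+1)\gamma}\kappa
\le\frac{2K\gamma}\kappa=\frac1q,
\]
where $\omega$ ranges over the tables of positive probability.

Let $\alpha$ and $\sigma$ be the mean and the standard deviation of $f(X_v)$. The Cauchy--Schwarz inequality gives $|(R_vf)(t)-\alpha|\le\sigma\chi_t\le\sigma/\sqrt q$ for every $t$. Also, $(R_vf)(\tau_v)$ has mean $\alpha$. By the convexity of $|\cdot|^q$ and Bonami's inequality,
\[
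\|R_vf\|_q^q\le\frac12\Bigl|\alpha+\frac\sigma{\sqrt q}\Bigr|^q+\frac12\Bigl|\alpha-\frac\sigma{\sqrt q}\Bigr|^q\le(\alpha^2+\sigma^2)^{q/2}=\|f\|_2^q.
\]
This proves \eqref{eq:second} and completes the proof. \qed

\end{document}
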